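\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\renewcommand{\H}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\M}{\mathbf M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Limit Laws for the Covering Radius of Random Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic distribution of the covering radius of independent random points. On a compact metric space with a regular measure, we find the exact order of the fluctuations of the number of points needed to reach a given radius, and we show that the possible limit laws are precisely those of the form $\exp(-\int e^{-zv}\,d\nu(v))$. On the sets for which Reznikov and Saff obtained the leading term, the limit is Gumbel. For any positive continuous density on a $C^1$ manifold with convex corners, we give an explicit asymptotic formula for the distribution function. It yields the limit law, with all moments, for every convex polytope; such laws were known up to dimension three. We also find the leading constant and the fluctuations for arbitrary polyhedra, and disprove a conjecture of Penrose about non-convex polytopes.
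\end{abstract}

\maketitle

\section{Introduction and Notation}

This paper concerns the distribution of the \emph{covering radius}
$$
\rho_N=\rho(X_N,\X):=\sup_{y\in\X}\min_{j\le N}m(y,x_j)
$$
of the first $N$ terms $X_N=\{x_1,\dots,x_N\}$ of a sequence of independent points with law $\mu$ in a compact metric space $(\X,m)$. It is the Hausdorff distance from the sample to the space, and it governs the error in scattered data approximation and in set estimation. The same information is carried by the \emph{cover time} $T_r:=\min\{N:\rho_N\le r\}$.

Reznikov and Saff \cite{RS} found the order of magnitude of $\E\rho_N$ for regular measures on metric spaces. Their main theorem states that, for the uniform distribution on an asymptotically flat or quasi-nice $s$-dimensional set $K\subset\R^d$ (see Section 3),
\begin{equation}\label{RS}
\E\rho_N^p\sim\Big(\frac{\H_s(K)}{\upsilon_s}\cdot\frac{\log N}{N}\Big)^{p/s},\qquad p\ge1 .
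\end{equation}
They also computed the leading term for smooth domains, cubes and three-dimensional polyhedra.

Limit laws are known for \emph{uniform} samples in smooth or low-dimensional settings. Hall \cite{H} and Janson \cite{J} obtained a Gumbel law in the absence of boundary effects, and \cite{J} includes closed Riemannian manifolds. Penrose \cite{P} treated $C^2$ domains, polygons and three-dimensional polyhedra. Penrose and Yang \cite{PY} treated $C^2$ manifolds with boundary. For continuous non-uniform densities, and for convex polytopes of dimension $d\ge4$, these last two papers give strong laws of large numbers but no limit law. Penrose conjectured that his strong law for polytopes holds without convexity. For general metric spaces, Aldous \cite{A2} bounded the variance of $T_r$. Recently Louhichi \cite{L} proved a Gumbel law for the covering of a maximal packing in place of the whole set.

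Our goal is to describe the fluctuations without these restrictions. We do so for $T_r$ on every regular metric measure space, and in particular under the hypotheses of \eqref{RS}. We do so for $\rho_N$ on $C^1$ manifolds with convex corners carrying any positive continuous density, and on all polyhedra with the uniform distribution.

Two of the underlying ideas are classical. Counting uncovered regions by their reciprocal volume is Aldous's Poisson clumping heuristic \cite{A1}, which we justify by the Chen--Stein method. The description of a small uncovered region as a cell of a Poisson hyperplane process goes back to Hall \cite{H}.

Section 2 contains the statements for metric spaces, and Section 3 those for subsets of Euclidean space. In Section 4 we study the function that approximates $-\log\P(\rho_N\le r)$. The proofs are completed in Section 5. We use the following notation.
\begin{itemize}
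\item $B(x,r)$ is a closed ball. Subsets of $\R^d$ carry the Euclidean metric.
\item $\H_s$ is Hausdorff measure with $\H_s([0,1]^s)=1$, and $\upsilon_s$ is the volume of the unit ball of $\R^s$. Thus $\H_0$ is counting measure and $\upsilon_0=1$.
\item $\eta_t$ is a Poisson process with intensity $t\mu$. Its \emph{vacant set} is the open set $V=V(t,r):=\{y\in\X:B(y,r)\cap\eta_t=\emptyset\}$.
\item Positive constants $c,C$ may change from line to line and do not depend on $N$, $t$ or $r$. We write $f\asymp g$ if $cg\le f\le Cg$.
\end{itemize}

\section{Main Theorems for Metric Spaces}

We call a non-atomic Borel probability measure $\mu$ on $\X$ \emph{regular} if, for some $D$,
$$
\mu(B(x,2r))\le D\,\mu(B(y,r))\qquad\text{for all }x,y\in\X,\ r>0.
$$
Equivalently, all balls of radius $r$ have measure comparable to $\Phi(r):=\inf_x\mu(B(x,r))$, and $\Phi$ is doubling. This includes the setting of \cite[Corollary 2.3]{RS}. From now on $\mu$ is regular. Define
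\begin{equation}\label{Lambda}
\Lambda(t,r):=\E\int_V\frac{d\mu(y)}{\mu(V\cap B(y,4r))}.
\end{equation}
When $V$ consists of small, well separated pieces, the integral counts them.

\begin{theorem}\label{poisson}
There are constants $c,C$, depending only on $D$, such that
$$
\sup_{r>0}\big|\P(\rho_N\le r)-e^{-\Lambda(N,r)}\big|\le CN^{-c}.
$$
\end{theorem}

For a probability measure $\nu$ with compact support in $(0,\infty)$, put
$$
G_\nu(z):=\exp\Big(-\int e^{-zv}\,d\nu(v)\Big),\qquad z\in\R.
$$
This is a Gumbel distribution function when $\nu$ is a point mass.

\begin{theorem}\label{universal}
For small $r$ the equation $\Lambda(t_r,r)=1$ has a solution, and $t_r\Phi(r)\asymp\log(1/\Phi(r))$. Put $\zeta_r:=\Phi(r)(T_r-t_r)$. There are probability measures $\nu_r$ on a fixed interval $[c,C]$ such that
$$
\lim_{r\to0}\,\sup_z\big|\P(\zeta_r\le z)-G_{\nu_r}(z)\big|=0,
\qquad \P(|\zeta_r|>z)\le Ce^{-cz}\quad(z\ge0).
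$$
\end{theorem}

In particular $\operatorname{Var}T_r\asymp\Phi(r)^{-2}$, whereas the bound of \cite{A2} gives $O(\Phi(r)^{-2}\log(1/\Phi(r)))$. Every subsequential limit law of $\zeta_r$ is some $G_\nu$, and this class cannot be reduced.

\begin{prop}\label{converse}
For every $\nu$ there are a compact metric space with a regular measure, radii $r_j\to0$, and numbers $\lambda_j$ and $h_j\asymp\Phi(r_j)$ such that $\P(h_jT_{r_j}-\lambda_j\le z)\to G_\nu(z)$ for all $z$.
\end{prop}

\begin{remark}
At this level of generality one has to work with $T_r$, because $\rho_N$ need not be concentrated. On the middle-thirds Cantor set with $N\approx2^n\log 2^n$, both $\{\rho_N\le3^{-n}\}$ and $\{\rho_N\ge2\cdot3^{-n}\}$ have probability bounded away from zero.
\end{remark}

\section{Limit Laws for Subsets of Euclidean Space}

In Euclidean space, $t_r$ and $\nu_r$ are governed by the measures of balls. Let $Q_i$ be the Voronoi cells of a maximal $r/2$-separated subset of $\X$. Put $v_i:=\inf_{y\in Q_i}\mu(B(y,r))$, and define $t_r^*$ by $\sum_ie^{-t_r^*v_i}=1$.

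\begin{theorem}\label{euclid}
Let $\X\subset\R^d$, and write $\Phi=\Phi(r)$. Then $t_r=t_r^*+O(\Phi^{-1}\log\log(1/\Phi))$. In Theorem \ref{universal} one can take $\nu_r=\sum_i\pi_i\delta_{v_i/\Phi}$, where $\pi_i\le C(\log(1/\Phi))^{2d+2}e^{-t_rv_i}$.
\end{theorem}

Following \cite{RS}, a compact set $K\subset\R^d$ is \emph{asymptotically flat} if $r^{-s}\H_s(B(x,r)\cap K)\to\upsilon_s$ as $r\to0$, uniformly in $x\in K$. It is \emph{quasi-nice} if it is countably $s$-rectifiable and, for small $r$, we have $\H_s(B(x,r)\cap K)\asymp r^s$ on $K$ and $\H_s(B(x,r)\cap K)\ge\upsilon_sr^s$ outside the $r$-neighbourhood of a fixed finite set. The next result refines \eqref{RS} with no additional hypothesis.

\begin{corollary}\label{gumbel}
Let $\mu$ be normalized $\H_s$ on an asymptotically flat or quasi-nice set $K$, and let $\beta=\upsilon_s/\H_s(K)$. Then $\beta r^st_r\sim\log r^{-s}$, and $\beta r^s(T_r-t_r)$ converges in distribution, with all moments, to the standard Gumbel law $\exp(-e^{-z})$.
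\end{corollary}

We next describe a class of sets on which $\Lambda$ can be computed.

\begin{defin}
A compact set $K\subset\R^d$ is an \emph{$s$-manifold with convex corners} if each of its points has an open neighbourhood $U$ with $K\cap U=\psi(P\cap\Omega)$. Here $P\subset\R^s$ is a convex polyhedron with interior, $\Omega\subset\R^s$ is open, and $\psi:\Omega\to\R^d$ is a $C^1$ embedding.
\end{defin}

Examples are $C^1$ submanifolds with or without boundary, convex polytopes, and their products. The tangent cone $\Gamma_x$ of $K$ at $x$ is a convex polyhedral cone of dimension $s$. Let $K_k$ be the set of $x$ for which $\Gamma_x\cap(-\Gamma_x)$ has dimension $k$. In a chart, $K_k$ is the image of the relative interiors of the $k$-faces of $P$. Put $K_{<k}:=\bigcup_{j<k}K_j$. Fix a sufficiently large constant $A=A(K)$ and set
$$
K_k(r):=\{x\in K_k:\dist(x,K_{<k})\ge Ar\}.
$$

For a convex polyhedral cone $\Gamma$ of dimension $s$, write
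$$
L:=\Gamma\cap(-\Gamma),\quad k:=\dim L,\quad \Gamma^\perp:=\Gamma\cap L^\perp,\quad
\theta(\Gamma):=\H_s(\Gamma\cap B(0,1))/\upsilon_s .
$$
Let $\sigma$ be $\H_{s-1}$ restricted to $\Gamma\cap\mathbb S^{d-1}$, and let $\bb:=\int u\,d\sigma(u)$. Let $Z_0$ be the set of $h$ with $\ip hu<\tau$ for all points $(u,\tau)$ of a Poisson process of intensity $\sigma\otimes d\tau$ on $\{\tau>0\}$. Define
\begin{equation}\label{kappa}
\kappa(\Gamma):=\int_{\Gamma^\perp}e^{-\ip\bb w}\,\E\Big[\frac1{\H_s(\Gamma\cap(w+Z_0))}\Big]\,d\H_{s-k}(w).
\end{equation}
We shall see that $0<\kappa(\Gamma)<\infty$, and that
\begin{equation}\label{acute}
\kappa(\Gamma)=\upsilon_k\big(\tfrac12\theta(\Gamma)\upsilon_{s-1}\big)^k
\qquad\text{if }\ip w{w'}\ge0\text{ for all }w,w'\in\Gamma^\perp .
\end{equation}
This condition holds at interior points, at smooth boundary points, and at all faces of a cube.

\begin{theorem}\label{explicit}
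Let $K$ be an $s$-manifold with convex corners, and let $d\mu=f\,d\H_s$ with $f$ positive and continuous on $K$. Put
$$
\Theta(t,r):=\sum_{k=0}^s\int_{K_k(r)}\kappa(\Gamma_x)\,\big(tf(x)r^{s-1}\big)^k\,e^{-t\mu(B(x,r))}\,d\H_k(x).
$$
Then $\Lambda(t,r)/\Theta(t,r)\to1$ as $r\to0$ and $tr^s\to\infty$. Moreover,
$$
\lim_{N\to\infty}\ \sup_{N^{-1/s}\le r\le1}\big|\P(\rho_N\le r)-e^{-\Theta(N,r)}\big|=0.
$$
\end{theorem}

We can now describe the fluctuations of $\rho_N$ itself in two settings.
\begin{enumerate}[(i)]
\item $K$ and $\mu$ are as in Theorem \ref{explicit}. Put $\beta(x):=\upsilon_sf(x)\theta(\Gamma_x)$ and $\beta_k:=\inf_{K_k}\beta$, with $\inf\emptyset=\infty$.
\item $K$ is a \emph{polyhedron}, that is, the union of a finite simplicial complex in $\R^d$ whose maximal simplices have dimension $s$, and $\mu$ is normalized $\H_s$. No convexity is assumed. With $\Gamma_F$ the tangent cone of $K$ along the relative interior of a simplex $F$, put
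$$
\beta_k:=\min_{\dim F=k}\ \inf_{y\in\Gamma_F}\frac{\H_s(\Gamma_F\cap B(y,1))}{\H_s(K)} .
$$
\end{enumerate}
In both cases let $a:=\max_{1\le k\le s}k/(s\beta_k)$, and let $\mathcal D$ be the set of $k$ attaining the maximum.

\begin{theorem}\label{radius}
In cases \textup{(i)} and \textup{(ii)} there are numbers $b_N\sim\log N$ and probability vectors $(\alpha_{k,N})_{k\in\mathcal D}$ such that $\xi_N:=N\rho_N^s/a-b_N$ satisfies
$$
\sup_z\Big|\P(\xi_N\le z)-\exp\Big(-\sum_{k\in\mathcal D}\alpha_{k,N}e^{-kz/s}\Big)\Big|\to0,
\qquad\P(|\xi_N|>z)\le Ce^{-cz}\quad(z\ge0).
$$
In particular, $N\rho_N^s/\log N\to a$ almost surely, and for every $p>0$
\begin{equation}\label{moments}
\E\rho_N^p=\Big(\frac{ab_N}N\Big)^{p/s}\Big(1+\frac ps\cdot\frac{\E\xi_N}{b_N}+O(b_N^{-2})\Big).
\end{equation}
If $\mathcal D=\{k\}$, then $k\xi_N/s$ converges to the standard Gumbel law.
\end{theorem}

Thus every positive continuous density on a closed $C^1$ manifold leads to a Gumbel limit. With slightly more smoothness, the centering is often elementary.

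\begin{corollary}\label{closed}
In case \textup{(i)}, suppose that $f$ and the derivatives of the charts have modulus of continuity $o(1/\log(1/r))$. Put
$$
c_k:=\int_{\{x\in K_k:\ \beta(x)=k/(sa)\}}\kappa(\Gamma_x)f(x)^k\,d\H_k(x),\qquad1\le k\le s .
$$
If some $c_k$ is positive, then
$$
\frac{N\rho_N^s}a-\log N-(s-1)\log(a\log N)
$$
converges in distribution, with all moments, to the law $\exp(-\sum_kc_ke^{-kz/s})$.
\end{corollary}

The corollary applies to the uniform distribution on \emph{every convex polytope}. If $K\subset\R^d$ has volume one, then $a$ is the maximum of $\dim F/(d\upsilon_d\theta(\Gamma_F))$ over the faces $F$, including $K$ itself. The constant $c_k$ is the sum of $\kappa(\Gamma_F)\H_k(F)$ over the maximizing $k$-faces. For the cube $[0,1]^d$ with $d\ge2$, we have $a=2^{d-1}/(d\upsilon_d)$, and the limit law is
$$
\exp\Big(-d\,\upsilon_{d-1}\,e^{-z/d}-\frac{\pi}{2^d}\binom d2\upsilon_{d-1}^2\,e^{-2z/d}\Big).
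$$
For $d=2,3$ this agrees with \cite{P}. For the sphere, the corollary reduces to Janson's law.

\begin{remark}
From dimension four on, the condition in \eqref{acute} can fail at the maximizing face, so the general form \eqref{kappa} is needed. An example is the product of $[0,1]$ with the pyramid having apex $0$ and base $\{1\}\times[-2,2]\times[-\ep,\ep]$, for small $\ep$.
\end{remark}

Penrose's strong law for convex polytopes has the limit
\begin{equation}\label{penrose}
\H_d(K)\max_F\frac{\dim F}{d\,\upsilon_d\,\theta(\Gamma_F)} .
\end{equation}
He conjectured \cite[Section 4 of the arXiv version of January 2022]{P} that convexity is not needed for $d\ge4$. However, the infimum over $y$ in case (ii) need not be attained at the apex of the cone.

\begin{prop}\label{counter}
For every $d\ge4$ there are star-shaped polytopes in $\R^d$ for which the ratio of $a$ to \eqref{penrose} is arbitrarily large.
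\end{prop}

\begin{remark}
For a non-convex polyhedron, our centering $b_N$ is defined through $\Lambda$ and not in closed form. If in addition $\mathcal D$ has several elements, we do not prove that the weights $\alpha_{k,N}$ converge.
\end{remark}

\section{An auxiliary function}

Here we establish the properties of $\Lambda$. Write $\Phi=\Phi(r)$ and $\lambda=t\Phi$, and let $W$ be the integral in \eqref{Lambda}. Let $\{y_i\}$ be a maximal $r/2$-separated set, with Voronoi cells $Q_i\subset B(y_i,r/2)$ and ties broken by index. By regularity there are $\asymp1/\Phi$ cells, and a ball of radius $Cr$ meets a bounded number of them. Put
$$
E_i:=\{V\cap Q_i\ne\emptyset\},\qquad p_i:=\P(E_i),\qquad\Sigma=\Sigma(t,r):=\sum_ip_i .
$$
On $E_i$ the ball $B(y_i,r/2)$ contains no point of $\eta_t$, so $p_i\le e^{-\lambda/D}$. The cell $Q_i$ contributes at most $\mathbf 1_{E_i}$ to $W$, and $W\ge c\mu(V)/\Phi$. Hence
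\begin{equation}\label{crude}
c\Phi^{-1}e^{-D\lambda}\le\Lambda\le\Sigma\le C\Phi^{-1}e^{-\lambda/D}.
\end{equation}
The events $E_i$ belonging to cells at mutual distances greater than $2r$ are independent. The cells split into a bounded number of such families, so
\begin{equation}\label{tails}
\P(V\ne\emptyset)\le\Sigma,\qquad\P(V=\emptyset)\le e^{-c\Sigma}.
\end{equation}

A \emph{cluster} is a nonempty subset of $V$ of diameter at most $4r$ whose distance from the rest of $V$ exceeds $15r$. A cell $Q_i$ is \emph{bad} if $V\cap B(y_i,20r)$ has diameter greater than $4r$. Let $\mathcal N$ and $\mathcal B$ be the numbers of clusters and of bad cells. Let $I_i$ be the indicator that $E_i$ occurs and that no $E_j$ with $j<i$ and $\dist(Q_i,Q_j)\le4r$ occurs.

\begin{lemma}\label{clusters}
If $\lambda$ is large enough, then $\Sigma\le C\Lambda$, and each of
$$
\E\mathcal B,\qquad|\Lambda-\E\mathcal N|,\qquad\Big|\Lambda-\sum_i\E I_i\Big|
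$$
is at most $Ce^{-\lambda/D}\Lambda$. Moreover, $|\P(V=\emptyset)-e^{-\Lambda}|\le Ce^{-\lambda/D}$.
\end{lemma}

\begin{proof}
Near a bad cell, $V$ meets two cells that are more than $2r$ apart. By independence, $\E\mathcal B\le Ce^{-\lambda/D}\Sigma$.

If $E_i$ occurs and $Q_i$ is not bad, then $V\cap B(y_i,20r)$ is a cluster. Distinct clusters are disjoint. Each meets boundedly many cells and contributes exactly $1$ to $W$ and to $\sum I_i$. Therefore
$$
0\le W-\mathcal N\le\mathcal B,\qquad0\le\sum I_i-\mathcal N\le\mathcal B,\qquad\sum\mathbf 1_{E_i}\le C\mathcal N+\mathcal B .
$$
Taking expectations proves all but the last assertion.

We have $V=\emptyset$ if and only if $\sum I_i=0$. The variable $I_i$ depends only on $\eta_t\cap B(y_i,7r)$, so it is independent of the family of all $I_j$ with $m(y_i,y_j)>14r$. For $j\ne i$ we have $\E I_iI_j\le p_ip_j$, since the product vanishes unless $\dist(Q_i,Q_j)>4r$. With $\Lambda'=\sum\E I_i$, the Chen--Stein bound \cite[Theorem 1]{AGG} gives
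$$
|\P(V=\emptyset)-e^{-\Lambda'}|\le\frac2{\Lambda'}\sum_{m(y_i,y_j)\le14r}p_ip_j\le Ce^{-\lambda/D}.
$$
Finally, $|e^{-\Lambda}-e^{-\Lambda'}|\le Ce^{-\lambda/D}\Lambda e^{-\Lambda/2}\le Ce^{-\lambda/D}$.
\end{proof}

The next lemma is the source of the laws $G_\nu$. The variable $v$ measures the deficit of sample points around an uncovered spot.

\begin{lemma}\label{tilt}
There are probability measures $\nu_{t,r}$ on a fixed interval $[c,C]$ such that, as $\lambda\to\infty$,
\begin{equation}\label{ratio}
\frac{\Lambda(t+z/\Phi,r)}{\Lambda(t,r)}=\int e^{-zv}\,d\nu_{t,r}(v)+o(1),
\end{equation}
uniformly for bounded $z$ and small $r$. Consequently, for large $\lambda$ and small $r$,
\begin{equation}\label{decay}
\Lambda(t',r)\le Ce^{-c(t'-t)\Phi}\Lambda(t,r),\qquad t'\ge t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega:=2\sup_y\mu(B(y,7r))\asymp\Phi$. Since $\mu$ is non-atomic, we can choose Borel sets $U_i\supset B(y_i,7r)$ with $\mu(U_i)=\omega$. Let $n_i$ be the number of points of $\eta_t$ in $U_i$, and put $\Delta_i:=(t\omega-n_i)/\lambda\le C$. Changing the intensity on $U_i$ gives
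$$
\E_{t+z/\Phi}I_i=\E_t\big[I_i\,e^{-z\omega/\Phi}(1+z/\lambda)^{n_i}\big].
$$
On $\{\Delta_i\ge1/(2D)\}$ we have $n_i\le C\lambda$, so the factor multiplying $I_i$ equals $e^{-z\Delta_i}(1+O(1/\lambda))$.

To treat the complementary event, note that $E_i$ is decreasing and forces $B(y_i,r/2)$ to be empty. We apply the Harris--FKG inequality \cite[Theorem 20.4]{LP} to the process outside this ball. It shows that, given $E_i$, the count $n_i$ is stochastically dominated by a Poisson variable $Y$ of mean $t\omega-\lambda/D$. So the event $\{\Delta_i<1/(2D)\}$ contributes at most
$$
Cp_i\,\E\big[(1+|z|/\lambda)^Y;\ Y>\E Y+\lambda/(2D)\big]\le Cp_i\lambda^{-1/2},
$$
by the Cauchy--Schwarz and Chebyshev inequalities.

Summing over $i$ and using Lemma \ref{clusters}, we obtain \eqref{ratio}, where $\nu_{t,r}$ is the normalization of the measure $\sum_i\P(I_i=1,\ \Delta_i\in\cdot\,)$ restricted to $[1/(2D),C]$. Iterating \eqref{ratio} with $z\in[0,1]$ gives \eqref{decay}.
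\end{proof}

In Euclidean space the deficit is the measure of the empty ball. To see this we use symmetrization with a large second sample, as in Devroye \cite{D}.

\begin{lemma}\label{vc}
Let $\X\subset\R^d$, let $r$ be small and $\lambda\ge1$. Then $e^{-tv_i}\le p_i\le C\lambda^{2d+2}e^{-tv_i}$. In Lemma \ref{tilt} one can take $\nu_{t,r}=\sum_i\pi_i\delta_{v_i/\Phi}$ with $\pi_i=\E I_i/\sum_j\E I_j$.
\end{lemma}

\begin{proof}
The lower bound is clear. Put $q:=v_i/\omega\le1/2$. Condition on $n_i=n\ge1$, and draw $n^2$ further independent points from $\mu|_{U_i}/\omega$. If $E_i$ occurs, some ball $B(y,r)$ with $y\in Q_i$ misses the first $n$ points. By Chebyshev's inequality, this ball contains at least $n^2q-n$ of the new points with probability at least $3/4$.

Balls in $\R^d$ have VC dimension $d+1$, so by Sauer's lemma they cut out at most $(n^2+n+1)^{d+1}$ subsets of the combined sample. Under a random reordering, a given subset with at least $n^2q-n$ elements avoids the first $n$ places with probability at most $(1-q+2/n)^n\le e^4(1-q)^n$. Hence $\P(E_i\mid n_i=n)\le C(n+1)^{2d+2}(1-q)^n$, which also holds for $n=0$. Equivalently,
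$$
\P(E_i,\ n_i=n)\le C(n+1)^{2d+2}e^{-tv_i}\,\P(Y=n),
$$
where $Y$ is Poisson with mean $t(\omega-v_i)\asymp\lambda$. Summing over $n$ gives the upper bound. Summing over $|n-\E Y|>\ep\lambda$, where the Poisson tail is exponentially small in $\lambda$, gives
$$
\P(E_i,\ |\Delta_i-v_i/\Phi|>\ep)=o(p_i)
$$
uniformly in $i$. So $\Delta_i$ may be replaced by $v_i/\Phi$ in the preceding proof.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{poisson}}
Realize $\eta_N$ as $X_Y$, with $Y$ an independent Poisson variable of mean $N$. Since $N$ is a median of $Y$, monotonicity and \eqref{tails} give
\begin{equation}\label{fixedtails}
\P(\rho_N>r)\le2\Sigma(N,r),\qquad\P(\rho_N\le r)\le2e^{-c\Lambda(N,r)}.
\end{equation}
A new point that completes the covering must fall within $r$ of any given vacant point. So $0\le\P(\rho_{n+1}\le r)-\P(\rho_n\le r)\le D\Phi$, and therefore
\begin{equation}\label{depois}
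|\P(\rho_N\le r)-\P(V(N,r)=\emptyset)|\le D\Phi\sqrt N .
\end{equation}

Let $\lambda=N\Phi$. If $\lambda\le(\log N)/(2D)$, then $\Lambda\ge c\sqrt N/\log N$ by \eqref{crude}. If $\lambda\ge N^{1/4}$, then $\Lambda\le\Sigma\le CN\exp(-N^{1/4}/D)$. In both cases the theorem follows from \eqref{fixedtails}. In the remaining range it follows from Lemma \ref{clusters} and \eqref{depois}. \qed

\subsection{Proof of Theorem \ref{universal}}
The variable $W$ is bounded by the number of cells, so $\Lambda$ is continuous in $t$. The existence and the order of $t_r$ now follow from \eqref{crude}.

Take $\nu_r=\nu_{t_r,r}$ and $N=\lfloor t_r+z/\Phi\rfloor$. Then $\P(\zeta_r\le z)=\P(\rho_N\le r)$, so Theorem \ref{poisson} and \eqref{ratio} give the approximation uniformly for bounded $z$. It extends to all $z$ by monotonicity, since the laws $G_{\nu_r}$ are tight.

By \eqref{decay}, $\Lambda(N,r)\le Ce^{-cz}$ for $z\ge0$, and $\Lambda(N,r)\ge ce^{c|z|}$ for $-t_r\Phi/2\le z\le0$. Together with \eqref{fixedtails} and $\Sigma\le C\Lambda$, this gives the tail bound in these ranges. The remaining range follows by monotonicity, because $\zeta_r\ge-t_r\Phi$. \qed

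\subsection{Proof of Proposition \ref{converse}}
Let $\nu$ be supported in $[v_-,v_+]$, and choose finitely supported $\nu_j\to\nu$ on this interval. Let $\lambda_j$ increase sufficiently fast, and put $h_j:=e^{-3v_+\lambda_j/2}$.

We choose nested partitions $\mathcal P_j$ of $[0,1]$ into intervals. For each atom $v$ of $\nu_j$, the partition $\mathcal P_j$ has $\lfloor\nu_j(\{v\})e^{\lambda_jv}\rfloor$ intervals of length $vh_j$. These have total length at most $v_+e^{-v_+\lambda_j/2}$, so they fit into half of one interval of $\mathcal P_{j-1}$. All other intervals of $\mathcal P_j$ have lengths in $[2v_+h_j,4v_+h_j]$.

Consecutive intervals of length at most $H$ and total length at least $H$ can be merged into intervals with lengths in $[H,3H]$. Do this inside each interval of $\mathcal P_{j-1}$, successively for $H=4v_+h_j,\,12v_+h_j,\dots$, as long as $H\le v_-h_{j-1}$. We obtain one nested sequence of partitions in which all lengths on any two consecutive levels are uniformly comparable.

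Let $\X$ be the space of decreasing chains of these intervals, two chains being at distance $2^{-n}$ if they agree exactly up to level $n$. Give each cylinder the length of its interval as its measure. This measure is regular, and the balls of a suitable radius $r_j$ correspond to $\mathcal P_j$. For $N=\lfloor(\lambda_j+z)/h_j\rfloor$,
$$
\P(V(N,r_j)=\emptyset)=\prod_{J\in\mathcal P_j}(1-e^{-N|J|})\to G_\nu(z),
$$
since the long intervals contribute $O(h_j^{-1}e^{-2v_+\lambda_j})=o(1)$ to $\sum_Je^{-N|J|}$. Now apply \eqref{depois}. \qed

\subsection{Proof of Theorem \ref{euclid} and Corollary \ref{gumbel}}
Let $S(t):=\sum_ie^{-tv_i}$. Since $\Sigma(t_r,r)\asymp1$, Lemma \ref{vc} gives $c(\log(1/\Phi))^{-2d-2}\le S(t_r)\le C$. Also $S(t+u)\le e^{-u\Phi}S(t)$ for $u\ge0$. This proves the estimate for $t_r-t_r^*$. The statement about $\nu_r$ is contained in Lemma \ref{vc}.

In the corollary, $v_i\ge(\beta-o(1))r^s$ for all but boundedly many cells. The exceptional cells have $p_i\to0$ at $t=t_r$. In both cases $r^{-s}\mu(B(x,r))\to\beta$ for $\mu$-almost every $x$; for rectifiable sets this is the density theorem \cite[Theorem 17.6]{M}. So for each $\ep>0$ and small $r$, at least $cr^{-s}$ cells have $v_i\le(\beta+\ep)r^s$.

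It follows that $\beta r^st_r\sim\beta r^st_r^*\sim\log r^{-s}$. The cells with $v_i\ge(\beta+\ep)r^s$ then have total weight $\sum\pi_i\le r^{s\ep/\beta+o(1)}\to0$. Hence $\nu_r$ concentrates at $\beta r^s/\Phi$, and Theorem \ref{universal} applies. Its tail bound gives the convergence of moments. \qed

\subsection{The constant $\kappa$}
Let $\Gamma$ be a convex polyhedral cone of dimension $s$. By the divergence theorem, $\bb$ is a combination of the inner normals of all facets of $\Gamma$ with positive coefficients. So $\bb\perp L$ and
\begin{equation}\label{cone1}
\ip\bb w\ge c|w|\quad(w\in\Gamma^\perp),\qquad\int\ip hu_+\,d\sigma(u)\ge c|h|\quad(h\in\Gamma).
\end{equation}
The second inequality holds because $h/|h|$ lies in the support of $\sigma$. Furthermore,
\begin{equation}\label{cone2}
\begin{aligned}
\H_s(\Gamma\cap B(h,1)\setminus B(0,1))&>0&&(h\in\Gamma\setminus\{0\}),\\
\H_s(\Gamma\cap B(h,1))&>\H_s(\Gamma\cap B(0,1))&&(h\in\Gamma\setminus L).
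\end{aligned}
\end{equation}
The first inequality is clear. For the second, $\Gamma\cap B(h,1)$ contains $h+(\Gamma\cap B(0,1))$. For small $\ep$ it also contains a neighbourhood in $\Gamma$ of $(1-\ep)h$ that is disjoint from $h+\Gamma$.

Let $\kappa_{\ep,M}(\Gamma)$ be the expression \eqref{kappa} with the integral restricted to $|w|\le M$ and with the denominator replaced by its maximum with $\ep$. Write $\|\sigma\|$ for the total mass of $\sigma$.

\begin{lemma}\label{kappalemma}
If $0<\ep\le\theta(\Gamma)\upsilon_s\delta^s$, then $\kappa_{\ep,\infty}(\Gamma)\le\kappa(\Gamma)\le e^{\delta\|\sigma\|}\kappa_{\ep,\infty}(\Gamma)$. Moreover, $0<\kappa(\Gamma)<\infty$, and \eqref{acute} holds.
\end{lemma}

\begin{proof}
Let $\mathbf P_R$ be the law of the Poisson process of intensity $\sigma\otimes d\tau$ on $\{\tau>-R\}$. The measures $e^{R\|\sigma\|}\mathbf P_R$ increase with $R$ to a $\sigma$-finite measure $\M$. Let $Z$ be the open set of $h$ with $\ip hu<\tau$ for all points of the configuration. Then
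\begin{equation}\label{palm}
\M(h\in Z,\ Z\in\cdot\,)=e^{-\ip\bb h}\,\P(h+Z_0\in\cdot\,).
\end{equation}
The measure $\M$ is invariant under $(u,\tau)\mapsto(u,\tau+\ip lu)$ for $l\in L$, which translates $Z$ by $l$. Its image under $\tau\mapsto\tau+\delta$ is $e^{\delta\|\sigma\|}\M$. By \eqref{cone1},
$$
\E\,\H_s(\Gamma\cap(w+Z_0))=\int_\Gamma\exp\Big(-\int\ip{h-w}u_+\,d\sigma(u)\Big)d\H_s(h)<\infty .
$$

Let $\mathcal E$ be an $L$-invariant event, and suppose that each configuration in $\mathcal E$ is assigned a probability measure $\chi$ on $L$, equivariantly. Define the intensity $\iota(\mathcal E):=\int_{\mathcal E}\chi(\square)\,d\M$, where $\square$ is a half-open unit cube in $L$. It does not depend on $\chi$. Indeed, for two choices $\chi,\chi'$, invariance gives
$$
\int_{\mathcal E}\chi(\square)\chi'(\square+l)\,d\M=\int_{\mathcal E}\chi(\square-l)\chi'(\square)\,d\M,
$$
and we sum over the lattice generated by $\square$.

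Take for $\chi$ the projection to $L$ of normalized volume on $Z\cap\Gamma$. By \eqref{palm},
$$
\iota(Z\cap\Gamma\ne\emptyset)=\kappa(\Gamma),\qquad\iota(\H_s(Z\cap\Gamma)\ge\ep)\le\kappa_{\ep,\infty}(\Gamma).
$$
If $h\in Z\cap\Gamma$, then after the shift $\tau\mapsto\tau+\delta$ the set $Z\cap\Gamma$ contains $h+(\Gamma\cap B(0,\delta))$, whose volume is at least $\ep$. This proves the upper bound for $\kappa$, and the lower bound is trivial. Finiteness follows from \eqref{cone1}, and positivity from Jensen's inequality.

Under the condition in \eqref{acute}, the projection to $L$ of any point of $Z\cap\Gamma$ lies in $Z$. Taking for $\chi$ normalized volume on $Z\cap L$, we get $\kappa(\Gamma)=\E[1/\H_k(Z_0\cap L)]$. For $k=0$ this is $1$.

For $k\ge1$, the set $Z_0\cap L$ is the zero cell of a stationary isotropic Poisson hyperplane process in $L$. The mean number of hyperplanes meeting a unit segment in a direction $e$ is
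$$
\gamma=\int\ip eu_+\,d\sigma(u)=\H_{s-1}(\Gamma\cap e^\perp\cap B(0,1))=\theta(\Gamma)\upsilon_{s-1}.
$$
The mean reciprocal volume of the zero cell is the intensity of cells, which equals $\upsilon_k(\gamma/2)^k$; see \cite[Sections 10.3--10.4]{SW}.
\end{proof}

\subsection{Local estimates on a manifold with convex corners}
Cover $K$ by compact parts of finitely many charts. The cones $\Gamma_x$ then lie in finitely many compact families of nonsingular linear images of fixed cones. Hence the constants in \eqref{cone1} are uniform, and $\kappa(\Gamma_x)\asymp1$.

In a convex polyhedron, the distance from a point of a face $F$ to the facets not containing $F$ is at least $c$ times the minimum of $1$ and its distance to the relative boundary of $F$. So we can fix $A$ such that, for small $r$ and $x\in K_k(r)$, the polyhedron coincides with a cone with apex $\psi^{-1}(x)$ on the preimage of $B(x,10r)$.

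Call a sequence $r_n\to0$, $x_n\in K_k(r_n)$ \emph{admissible} if $x_n=\psi(a_n)$, where the $a_n$ lie in one face of one chart and converge to some $a_0$. Every sequence with $x_n\in K_k(r_n)$ and $r_n\to0$ has an admissible subsequence, so uniform statements can be checked along admissible sequences. Put $\Gamma:=\lim\Gamma_{x_n}$ and $f_0:=\lim f(x_n)$.

After a linear change of the chart, $D\psi(a_0)$ is an isometry. Along each ray from $a_n$, the distance $R=|\psi(\cdot)-x_n|$ then has derivative $1+o(1)$. Thus $K\cap B(x_n,9r_n)$ has coordinates $u\in\Gamma\cap\mathbb S^{d-1}$ and $R=|y-x_n|$ in which, uniformly,
\begin{equation}\label{polar}
y=x_n+R(u+o(1)),\qquad d\mu=(f_0+o(1))R^{s-1}\,dR\,d\sigma(u).
\end{equation}
Likewise $\H_k$ on $K_k$ is approximated by $\H_k$ on $x_n+L$. If $\dist(x_n,K_{<k})/r_n\to\infty$, the number $9$ can be replaced by any constant. In particular, as $r\to0$,
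\begin{equation}\label{shell}
\mu(B(x,r_2)\setminus B(x,r_1))=(\beta(x)+o(1))(r_2^s-r_1^s),
\end{equation}
uniformly for $x\in K_k(r)$ and $0\le r_1<r_2\le9r$.

Now let $0<\ell_n=o(r_n)$. Assign to a point $y$ its direction $u$ from $x_n$ and the number $\tau=(|y-x_n|-r_n)/\ell_n$. By \eqref{polar},
\begin{equation}\label{blow}
\frac{\mu}{r_n^{s-1}\ell_n}\longrightarrow f_0\,\sigma\otimes d\tau\quad\text{weakly on bounded ranges of }\tau .
\end{equation}
For bounded $h$, the point $y$ lies in $B(x_n+\ell_nh,r_n)$ exactly when $\tau\le\ip hu+o(1)$. So if $y_n=x_n+\ell_nh_n$ with $h_n\to h$, then
\begin{align}
\mu(B(y_n,r_n))-\mu(B(x_n,r_n))&=r_n^{s-1}\ell_n\big(f_0\ip\bb h+o(1)\big),\label{diff1}\\
\mu(B(y_n,r_n)\setminus B(x_n,r_n))&=r_n^{s-1}\ell_n\Big(f_0\int\ip hu_+\,d\sigma(u)+o(1)\Big).\label{diff2}
\end{align}

\begin{lemma}\label{descent}
Put $K(r):=\bigcup_kK_k(r)$. The following hold for small $r$.
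\begin{enumerate}[\upshape(a)]
\item If $x\in K(r)$ and $y\in K\cap B(x,5r)$, then $\mu(B(y,r)\setminus B(x,r))\ge cr^{s-1}|y-x|$.
\item For every $y\in K$ there is $\hat y\in K(4r)$ with $\mu(B(y,r))\ge\mu(B(\hat y,r))+cr^{s-1}|y-\hat y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there is an admissible sequence of counterexamples $(x_n,y_n,r_n)$ with $c=1/n$. Put $\ell_n=|y_n-x_n|$. We may assume that $(y_n-x_n)/\ell_n\to h\in\Gamma$ and that $\ell_n/r_n$ converges. If its limit is zero, \eqref{diff2} and \eqref{cone1} give a contradiction. If the limit is positive, we rescale by $r_n$ and use \eqref{polar} and the first line of \eqref{cone2}.

(b) Take counterexamples $(y_n,r_n)$ with $c=1/n$ and $r_n\to0$. After passing to a subsequence, there is $k$ such that $\dist(y_n,K_{<k+1})=O(r_n)$ and $\dist(y_n,K_{<k})/r_n\to\infty$. Let $x_n$ be a nearest point to $y_n$ in the closed set $K_{<k+1}$. Then $x_n\in K_k(4r_n)$ for large $n$, so $x_n\ne y_n$, and $y_n-x_n$ is normal to $K_k$. Along an admissible subsequence, the direction of $y_n-x_n$ converges to a unit vector of $\Gamma^\perp$. We conclude as in (a), using \eqref{diff1} and \eqref{cone1} in the first case and the second line of \eqref{cone2} in the other.
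\end{proof}

From now until the end of the proof of Theorem \ref{explicit}, $r\to0$ and $tr^s\to\infty$. Put
$$
\ell:=\frac1{tr^{s-1}}=o(r),\qquad g(y):=e^{-t\mu(B(y,r))},\qquad J:=\sum_k\ell^{-k}\int_{K_k(r)}g\,d\H_k\asymp\Theta .
$$
We claim that, for $0\le j\le s$ and $M\ge0$,
\begin{equation}\label{far}
\ell^{-j}\int_{\{y\in K_j:\ \dist(y,K(4r))\ge M\ell\}}g\,d\H_j\le Ce^{-cM}J .
\end{equation}
Indeed, $g(y)\le g(\hat y)e^{-c|y-\hat y|/\ell}$ by Lemma \ref{descent}(b). Let $\hat y\in K_k(4r)$. The set $K_k\cap B(\hat y,\ell)$ lies in $K_k(r)$ and has $\H_k$-measure at least $c\ell^k$. On this set $g\ge cg(\hat y)$, by \eqref{shell}. So for $y$ in the domain of \eqref{far},
$$
g(y)\le Ce^{-cM}\sum_k\ell^{-k}\int_{K_k(r)}g(x)e^{-c|x-y|/\ell}\,d\H_k(x).
$$
Integrating in $y$ proves the claim, since $\H_j(K_j\cap B(x,R))\le CR^j$ for all $R$.

Points of $K_j(r)\setminus K_j(3r)$ are at distance at least $Ar$ from $K(4r)$. By \eqref{far},
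\begin{equation}\label{edge}
\text{replacing each $K_j(r)$ by $K_j(3r)$ changes $J$ and $\Theta$ by $o(J)$.}
\end{equation}
Together with \eqref{shell}, this gives
\begin{equation}\label{slow}
\Theta(t,r+\delta\ell)=(e^{O(\delta)}+o(1))\,\Theta(t,r)\qquad\text{for bounded }\delta\ge0.
\end{equation}

\subsection{Proof of Theorem \ref{explicit}: estimate from below}
Fix a small $\delta>0$ and put $\ep:=c_0\delta^s$, where $c_0$ is a small constant. Define
$$
\Psi(y):=\E\,\frac{\mathbf 1\{y\in V\}}{\max(\mu(V\cap B(y,4r)),\ep\ell^s)}\le\frac{g(y)}{\ep\ell^s},\qquad\Lambda_\ep:=\int\Psi\,d\mu\le\Lambda .
$$
We shall prove that
\begin{equation}\label{trunc}
\Lambda_\ep=(1+O(\delta)+o(1))\,\Theta ,
\end{equation}
which gives $\liminf\Lambda/\Theta\ge1$.

\emph{Step 1: transfer to the strata.} Fix $M\ge1$, and let $S_k$ be the set of points of $K$ within $M\ell$ of $K_k$. For $x\in K_k(2r)$ put
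$$
H(x):=\int_{S_k\cap B(x,2M\ell)}\frac{\Psi(y)\,d\mu(y)}{\H_k(K_k\cap B(y,2M\ell))}.
$$
By Fubini's theorem, $\sum_k\int_{K_k(2r)}H\,d\H_k=\int\Psi\phi\,d\mu$ for a weight $\phi$. We have $0\le\phi\le1$, because the sets $K_k(2r)$ are at mutual distances at least $2Ar$. Also $\phi=1$ at points closer than $M\ell$ to $K(4r)$. Hence \eqref{far} with $j=s$ gives
\begin{equation}\label{step1}
\Lambda_\ep=\sum_k\int_{K_k(2r)}H\,d\H_k+O(\ep^{-1}e^{-cM}J).
\end{equation}

\emph{Step 2: the local limit.} Consider an admissible sequence, and let $y_n=x_n+\ell h_n\in K$ with $h_n\to h$. By \eqref{diff1}, $g(y_n)/g(x_n)\to e^{-f_0\ip\bb h}$.

Condition on $y_n\in V$. Then $\eta_t$ is a Poisson process on the complement of $B(y_n,r)$. By \eqref{blow}, in the coordinates $(u,\tau)$ it converges to a Poisson process of intensity $f_0\sigma\otimes d\tau$ on $\{\tau>\ip hu\}$. The set $V\cap B(x_n,R\ell)$ is determined by the points with $|\tau|\le R$, and the hyperplanes $\{h':\ip{h'}u=\tau\}$ are null sets in $\Gamma$. So for each $R$, the variable $\ell^{-s}\mu(V\cap B(x_n,R\ell))$ converges in distribution to
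$$
f_0\H_s\big(\Gamma\cap(h+Z_0/f_0)\cap B(0,R)\big).
$$
For $y\in K\cap B(y_n,4r)$, Lemma \ref{descent}(a) and \eqref{diff2} give
$$
\P(y\in V\mid y_n\in V)=e^{-t\mu(B(y,r)\setminus B(y_n,r))}\le C_he^{-c|y-x_n|/\ell}.
$$
Thus the part of $V\cap B(y_n,4r)$ outside $B(x_n,R\ell)$ has conditional expected measure at most $C_he^{-cR}\ell^s$. Letting $R\to\infty$, we obtain
$$
\frac{\ell^s\Psi(y_n)}{g(x_n)}\to e^{-f_0\ip\bb h}\,\E\frac1{\max(f_0\H_s(\Gamma\cap(h+Z_0/f_0)),\ep)} .
$$
The right side is invariant under translation of $h$ by $L$.

We now pass to the limit in $H(x_n)$, using \eqref{polar} and the boundedness of the rescaled integrand. The rescaled denominator tends to $\H_k(L\cap B(h,2M))$, and it cancels against the integration over the $L$-component of $h$. After the substitution $w\mapsto w/f_0$,
\begin{equation}\label{step2}
\ell^kH(x_n)/g(x_n)\to\varkappa(\Gamma,f_0),\qquad\text{where }\varkappa(\Gamma,f):=f^k\kappa_{\ep f^{s-1},fM}(\Gamma).
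\end{equation}

We also have $\varkappa(\Gamma_{x_n},f(x_n))\to\varkappa(\Gamma,f_0)$. To see this, apply \eqref{step2} to each constant sequence $x_n$. This yields parameters $t_n',r_n'$ for which the left side of \eqref{step2} at $x_n$ is within $1/n$ of $\varkappa(\Gamma_{x_n},f(x_n))$. Then apply \eqref{step2} to the admissible sequence $(x_n,r_n')$. Consequently,
$$
H(x)=\ell^{-k}g(x)\big(\varkappa(\Gamma_x,f(x))+o(1)\big)\qquad\text{uniformly on }K_k(2r).
$$

\emph{Step 3: conclusion.} By Lemma \ref{kappalemma} and \eqref{cone1}, uniformly in $x$,
$$
\varkappa(\Gamma_x,f(x))=(1+O(\delta))f(x)^k\kappa(\Gamma_x)+O(\ep^{-1}e^{-cM}).
$$
Insert this into \eqref{step1}, use \eqref{edge}, and take $M$ so large that $\ep^{-1}e^{-cM}\le\delta$. This proves \eqref{trunc}.

\subsection{Proof of Theorem \ref{explicit}: estimate from above}
If $y\in V(t,r)$, then $K\cap B(y,\ell)\subset V(t,r-\ell)$, and this set has measure at least $c\ell^s$. By \eqref{far} with $j=s$ and $M=0$, and by \eqref{slow},
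$$
\Lambda\le\Sigma\le C\ell^{-s}\,\E\mu(V(t,r-\ell))\le C\Theta(t,r-\ell)\le C\Theta(t,r).
$$
Hence $\E\mathcal B=o(\Theta)$, by Lemma \ref{clusters}.

Let $r':=r+\delta\ell$, and choose a point $y$ in each cluster of $V(t,r')$. These points are more than $15r$ apart. Each lies either in a bad cell for the radius $r$ or in a cluster of $V(t,r)$. In the second case the cluster contains $K\cap B(y,\delta\ell)$. Its measure is then at least $\ep\ell^s$, so it contributes $1$ to the random integral whose mean is $\Lambda_\ep$. By Lemma \ref{clusters}, \eqref{trunc} and \eqref{slow},
$$
(1-o(1))\Lambda(t,r')\le\E\mathcal N(t,r')\le\Lambda_\ep(t,r)+\E\mathcal B(t,r)\le(1+O(\delta)+o(1))\Theta(t,r').
$$
Every small $r'$ with $tr'^s$ large arises in this way. Letting $\delta\to0$, we get $\Lambda/\Theta\to1$.

For $t=N$, both $\Lambda$ and $\Theta$ tend to infinity when $1\le Nr^s\le c\log N$. Both tend to zero when $Nr^s\ge C\log N$ and $r\le1$. So the last assertion follows from Theorem \ref{poisson}. \qed

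\subsection{Proof of Theorem \ref{radius}}
Put $r_N:=\inf\{r:\Lambda(N,r)\le1\}$ and $b_N:=Nr_N^s/a$. Define $r_N(z)$ by $Nr_N(z)^s=a(b_N+z)$. By \eqref{crude}, $b_N\asymp\log N$. We shall verify two properties.
\begin{enumerate}[(A)]
\item If $r\le r'$ and $Nr^s\asymp Nr'^s\asymp\log N$, then $\Lambda(N,r')\le Ce^{-cN(r'^s-r^s)}\Lambda(N,r)$. Moreover, $\Lambda(N,r')/\Lambda(N,r)\to1$ if $N(r'^s-r^s)\to0$.
\item $b_N\sim\log N$, and $\Lambda(N,r_N(z))=\sum_{k\in\mathcal D}\alpha_{k,N}e^{-kz/s}+o(1)$ uniformly for bounded $z$, for some probability vectors $(\alpha_{k,N})$.
\end{enumerate}
Note that (A) implies $\Lambda(N,r_N)\to1$.

These properties prove the theorem. The approximation of the distribution function follows from (B) and Theorem \ref{poisson}. The tail bound for $-b_N/2\le z\le C\log N$ follows from (A) and \eqref{fixedtails}. For larger $z$ it follows from \eqref{crude} and \eqref{fixedtails}, and for smaller $z$ from monotonicity and $\xi_N\ge-b_N$. Taylor's formula then gives \eqref{moments}. The strong law follows from the Borel--Cantelli lemma along $N=\lfloor(1+\ep)^j\rfloor$ and the monotonicity of $\rho_N$.

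\subsubsection{Manifolds with convex corners}
By Theorem \ref{explicit} we may replace $\Lambda$ by $\Theta$. Property (A) follows from $K_k(r')\subset K_k(r)$, \eqref{shell} and \eqref{slow}.

Let $\Theta_k$ be the $k$-th term of $\Theta$, and let $Nr^s\asymp\log N$. The function $\beta$ is continuous on $K_k$, and $\H_k(K_k)<\infty$. So \eqref{shell} gives, for nonempty $K_k$,
$$
\Theta_k(N,r)=N^{k/s+o(1)}e^{-\beta_kNr^s},
$$
and the set $\{\beta>\beta_k+\ep\}$ contributes only $o(\Theta_k)$. Since $\Theta(N,r_N)\to1$, we get $Nr_N^s\sim a\log N$ and $\Theta_k(N,r_N)\to0$ for $k\notin\mathcal D$. By \eqref{shell} and \eqref{edge},
$$
\Theta_k(N,r_N(z))=e^{-a\beta_kz}\Theta_k(N,r_N)+o(1).
$$
As $a\beta_k=k/s$ for $k\in\mathcal D$, property (B) holds with $\alpha_{k,N}$ proportional to $\Theta_k(N,r_N)$.

\subsubsection{Polyhedra}
Any two simplices $F,G$ of the complex are either disjoint or satisfy
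$$
\dist(y,F\cap G)\le C_1(\dist(y,F)+\dist(y,G))\qquad\text{for all }y,
$$
with a fixed $C_1\ge1$. Put $A_s:=10$ and $A_{k-1}:=4C_1A_k$. For a $k$-simplex $F$, let $K_F$ be the set of $y\in K$ such that $\dist(y,F)\le A_kr$ and $\dist(y,F')>A_{\dim F'}r$ for all simplices $F'$ of lower dimension.

For small $r$ and $y\in K_F$, the displayed inequality shows that $B(y,2A_kr)$ meets only simplices containing $F$. So the sets $K_F$ partition $K$, and in this ball $K$ coincides with a translate of $\Gamma_F$. Moreover, $K_F$ is contained in
$$
\{x+rw:\ x\in F,\ w\in\Gamma_F,\ w\perp F,\ |w|\le A_k\},
$$
and it contains all such points with $x$ at distance at least $Cr$ from the relative boundary of $F$.

The expected integrand of \eqref{Lambda} at $y$ depends only on $K\cap B(y,5r)$. By translation and scaling, on $K_F$ it equals $r^{-s}$ times a function of $w$ and $tr^s$. Integrating, we obtain nonnegative functions $\Psi_F$ such that
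$$
\Lambda(t,r)=(1+O(r))\sum_Fr^{-\dim F}\,\Psi_F(tr^s).
$$
Therefore
\begin{equation}\label{scale}
\Lambda(N,r')\asymp\Lambda(Nr'^s/r^s,r)\quad\text{if }r'\asymp r,
\end{equation}
and the ratio of the two sides tends to $1$ if $r'/r\to1$. Property (A) now follows from Lemma \ref{tilt}.

Assign each cell $Q_i$ to a simplex $F$ with $Q_i\cap K_F\ne\emptyset$. At most $Cr^{-k}$ cells are assigned to $k$-simplices, and they satisfy $v_i\ge\beta_kr^s$. Conversely, choose $F$ and $y\in\Gamma_F$ that nearly attain $\beta_k$. The points $x+ry$, with $x$ in a fixed compact part of the relative interior of $F$, show that at least $cr^{-k}$ cells have $v_i\le(\beta_k+\ep)r^s$. Since $\Lambda(N,r_N)\to1$, Lemmas \ref{clusters} and \ref{vc} give $Nr_N^s\sim a\log N$.

By \eqref{scale} and Lemma \ref{vc}, with cells taken at the radius $r_N$,
$$
\Lambda(N,r_N(z))=\sum_i\pi_ie^{-azv_i/r_N^s}+o(1),\qquad\pi_i\le C(\log N)^{2d+2}e^{-Nv_i}.
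$$
The cells assigned to $k$-simplices have $v_i/r_N^s\ge\beta_k\ge k/(sa)$. Those with $v_i/r_N^s\ge k/(sa)+\ep$ have total weight at most $N^{-a\ep+o(1)}$. For small $\ep$ this includes all of them if $k\notin\mathcal D$. So (B) holds, with $\alpha_{k,N}$ proportional to the total weight of the cells assigned to $k$-simplices. \qed

\subsection{Proof of Corollary \ref{closed}}
Let $Nr^s=a(\log N+(s-1)\log(a\log N)+z)$. Linearizing the chart at $x\in K_k(r)$ gives $N\mu(B(x,r))=\beta(x)Nr^s+o(1)$ uniformly, by the hypothesis on the modulus of continuity. Also
$$
(Nr^{s-1})^k\,e^{-kNr^s/(sa)}\to e^{-kz/s}.
$$
Since $\beta\ge k/(sa)$ on $K_k$, dominated convergence gives $\Theta(N,r)\to\sum_kc_ke^{-kz/s}$. Theorem \ref{explicit} yields the limit law. This law is proper, so the present centering differs from $b_N$ by $O(1)$. The tail bound of Theorem \ref{radius} then gives the convergence of moments. \qed

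\subsection{Proof of Proposition \ref{counter}}
Let $0<\ep<1$. Let $P_\ep\subset\R^3$, with coordinates $(y_0,y_1,y_2)$, be the union of the two pyramids with apex $0$ and bases
$$
\{1\}\times[0,1]^2\qquad\text{and}\qquad\{1\}\times[0,2]\times[0,\ep].
$$
Put $K:=[0,1]^{d-3}\times P_\ep$.

At a point of either pyramid other than the apex, at most three of its defining inequalities are active, and their normals are linearly independent uniformly in $\ep$. At the apex, the tangent cone of $P_\ep$ contains that of the first pyramid. Thus all solid angles of $K$ are bounded below independently of $\ep$, and \eqref{penrose} is at most $C\H_d(K)$.

Now take a $(d-3)$-simplex $F\subset[0,1]^{d-3}\times\{0\}$ of a triangulation of $K$, and the point $y=(0;2,4,0)\in\Gamma_F$. The ball $B(y,1)$ misses the half-space $\{y_1\le y_0\}$, which contains the cone generated by the first pyramid. Hence $\Gamma_F\cap B(y,1)\subset\{0\le y_2\le3\ep\}$, and $\beta_{d-3}\le3\ep\upsilon_{d-1}/\H_d(K)$. Therefore
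$$
a\ge\frac{d-3}{3d\,\upsilon_{d-1}\,\ep}\,\H_d(K),
$$
and we let $\ep\to0$. \qed

\begin{thebibliography}{99}

\bibitem{A1} D. Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.

\bibitem{A2} D. Aldous, Covering a compact space by fixed-radius or growing random balls, arXiv:2101.12671.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{D} L. Devroye, Bounds for the uniform deviation of empirical measures, \emph{J. Multivariate Anal.} 12 (1982), 72--79.

\bibitem{H} P. Hall, Distribution of size, structure and number of vacant regions in a high-intensity mosaic, \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 237--261.

\bibitem{J} S. Janson, Random coverings in several dimensions, \emph{Acta Math.} 156 (1986), 83--118.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

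\bibitem{L} S. Louhichi, Gumbel convergence for maximal packing distances from uniform random samples, arXiv:2609.10607.

\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{P} M. D. Penrose, Random Euclidean coverage from within, \emph{Probab. Theory Related Fields} 185 (2023), 747--814; arXiv:2101.06306.

\bibitem{PY} M. D. Penrose and X. Yang, Random coverage of a manifold with boundary, arXiv:2509.19278.

\bibitem{RS} A. Reznikov and E. B. Saff, The covering radius of randomly distributed points on a manifold, \emph{Int. Math. Res. Not.} (2016), 6065--6094; arXiv:1504.03029.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\end{thebibliography}

\end{document}
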